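\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Lucas congruences using Bol's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F03, 11F11, 11F33}
\keywords{Ap\'ery-like numbers, Bol's identity, Lucas congruences, modular forms}

\begin{abstract}
We give a short proof of the theorem of Beukers, Tsai and Ye on Lucas congruences for the expansion of a weight~$2$ modular form in a Hauptmodul. One argument covers all primes and all levels. It uses neither Eisenstein series nor Atkin--Lehner operators, and its only arithmetic input is Fermat's little theorem.
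\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. The \emph{Lucas congruences} modulo $p$ for a sequence $\{T(n)\}_{n\ge0}$ assert that
\begin{equation}\label{lucas}
T(n)\equiv T(n_0)T(n_1)\cdots T(n_s)\pmod p
\end{equation}
for every $n\ge0$, where $n_0,\dots,n_s$ are the digits of $n=n_0+n_1p+\cdots+n_sp^s$ in base $p$. They are modelled on the theorem of Lucas \cite{L} on binomial coefficients. For Ap\'ery-like sequences they have usually been obtained from binomial sums \cite{G,MS} or from constant terms of powers of Laurent polynomials \cite{Gor,HS}.

The standard example, due to Gessel \cite{G}, is given by the Ap\'ery numbers
\[
A(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2 .
\]
These numbers also have a modular description. With $\eta$ the Dedekind eta function, one has $\sum_{n\ge0}A(n)t^n=Z$ for
\begin{equation}\label{apery}
t=\left(\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}\right)^{12},
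\qquad
Z=\frac{\eta(2\tau)^7\eta(3\tau)^7}{\eta(\tau)^5\eta(6\tau)^5}.
\end{equation}
Cooper \cite{C} conjectured Lucas congruences for analogous sequences of levels $11$, $14$, $15$ and $24$. In response, Beukers, Tsai and Ye \cite[Theorem~1.1]{BTY} proved the following general result. Throughout, $q=\exp(2\pi i\tau)$ and $\OO$ is a subring of $\mathbb C$.

\begin{theorem}[Beukers--Tsai--Ye]\label{main}
Let $\Gamma$ be $\Gamma_0(N)$, possibly extended by Atkin--Lehner involutions, and assume that $X(\Gamma)$ has genus zero. Let $t\in q+q^2\OO[[q]]$ be a Hauptmodul for $\Gamma$, with its zero at $[i\infty]$ and its pole at $[\tau_0]\in X(\Gamma)$. Let $Z\in1+q\OO[[q]]$ be a holomorphic modular form for $\Gamma$ of weight~$2$, whose multiplier $\chi$ satisfies $\chi^2=1$. Assume that $Z$ vanishes only at $[\tau_0]$, and there to order at most~$1$. Then the coefficients of the expansion
\[
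Z=\sum_{n=0}^\infty T(n)t^n
\]
satisfy \eqref{lucas} for every prime $p$ such that $\OO$ embeds into $\mathbb Z_p$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is the original one. It reduces the theorem to the claim that $Z^{1-p}$ is congruent modulo $p$ to a polynomial in $t$ of degree less than $p$. To prove the claim, it builds a modular form congruent to $1$ by summing Eisenstein series, or their squares, over the Atkin--Lehner involutions. This rests on the von Staudt--Clausen theorem for Bernoulli numbers and on an evaluation of the constant term of the sum. Separate constructions are made for $p\ge5$, $p=3$ and $p=2$. In the last case the weight depends on the factorization of $N$, and a power of $2$ has to be divided out.

We keep the reduction and prove the claim by differentiation. Let $\theta=q\,d/dq$ and $r=p(p-1)$. The operator $\theta^{r+1}$ sends forms of weight $-r$ to modular forms, by Cauchy's integral formula. Modulo $p$ it equals $\theta$, by Fermat's little theorem, and so it obeys the product rule. The claim follows by applying these two facts to the forms $(tZ)^{-r/2}$ and $t^{-1}(tZ)^{-r/2}$. There are no cases, and the level $N$ never appears.

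Since the argument does not use the shape of $\Gamma$, it also gives the following extension.

\begin{theorem}\label{general}
Let $\Gamma\subset\SL_2(\mathbb R)$ be any Fuchsian group of the first kind such that $X(\Gamma)$ has genus zero and $i\infty$ is a cusp with local coordinate $q$. Let $t$, $Z$ and $T(n)$ be as in Theorem~\ref{main}, except that $Z$ may have any even weight $k\ge2$. Then, for every prime $p$ and every prime ideal $\mathfrak p$ of $\OO$ containing $p$,
\[
T(n)\equiv T(n_0)\,T(n_1)^p\cdots T(n_s)^{p^s}\pmod{\mathfrak p}.
\]
\end{theorem}

\begin{remark}
The tools we use are classical. The modularity of the iterated derivative is Bol's identity \cite{Bol}. It has been applied to congruences for Fourier coefficients, for instance in \cite{Gu,KS}, and to recurrences for Ap\'ery-like sequences by Au \cite{Au}. The relation $\theta^p\equiv\theta$ is familiar from the theory of modular forms modulo $p$ of Serre and Swinnerton-Dyer. Expressing a weight~$2$ form through a Hauptmodul and its derivative is also a standard step towards congruences; see \cite[Proposition~2.1]{DJ}. Our contribution is the auxiliary form \eqref{W}, which combines these tools to prove Theorem~\ref{main}.
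\end{remark}

\begin{remark}
The possibility of higher weight is already noted in \cite[Remark~1.1]{BTY}. For genus zero curves in Hilbert modular varieties, Bogo \cite{Bo} obtains related congruences for $t$-expansions by geometric methods, outside a finite set of primes. The separate result on forms of weight~$1$ in \cite[Theorem~1.3]{BTY}, which imposes conditions on $p$, is not treated here.
\end{remark}

\section{Proof of Theorem~\ref{main}}

We begin by fixing conventions. After rescaling its elements we may assume that $\Gamma\subset\SL_2(\mathbb R)$. For a function $g$ on the upper half-plane $\HH$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\mathbb R)$, put
\[
(g|_k\gamma)(\tau)=(c\tau+d)^{-k}g(\gamma\tau),
\qquad
\theta g=\frac1{2\pi i}\frac{dg}{d\tau}=q\frac{dg}{dq}.
\]
A form $g$ of weight $k$ and multiplier $\varepsilon$ satisfies $g|_k\gamma=\varepsilon(\gamma)g$ for $\gamma\in\Gamma$. All our multipliers take values in $\{\pm1\}$. The form $g$ is holomorphic at the cusp $\sigma(i\infty)$, where $\sigma\in\SL_2(\mathbb R)$, if $g|_k\sigma$ is a power series in $\exp(2\pi i\tau/h)$ for some $h>0$. It vanishes there if this series has no constant term. Orders of vanishing are measured in local coordinates on $X(\Gamma)$.

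We need one lemma from calculus, which we prove for completeness.

\begin{lemma}[Bol's identity]\label{bol}
If $g$ is holomorphic on $\HH$, $r\ge0$ is an integer and $\gamma\in\SL_2(\mathbb R)$, then
\[
(\theta^{r+1}g)|_{r+2}\gamma=\theta^{r+1}(g|_{-r}\gamma).
\]
In particular, if $g$ is a form of weight $-r$, then $\theta^{r+1}g$ is a form of weight $r+2$ with the same multiplier, and it vanishes at every cusp at which $g$ is holomorphic.
\end{lemma}

\begin{proof}
In Cauchy's formula for $g^{(r+1)}(\gamma\tau)$, write the variable of integration as $\gamma z$, where $z$ runs over a small circle around $\tau$. Since
\[
d(\gamma z)=\frac{dz}{(cz+d)^2}
\qquad\text{and}\qquad
\gamma z-\gamma\tau=\frac{z-\tau}{(cz+d)(c\tau+d)},
\]
we obtain
\[
\frac{g^{(r+1)}(\gamma\tau)}{(c\tau+d)^{r+2}}
=\frac{(r+1)!}{2\pi i}\oint\frac{(cz+d)^rg(\gamma z)}{(z-\tau)^{r+2}}\,dz
=(g|_{-r}\gamma)^{(r+1)}(\tau).
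\]
This is the identity. For the assertion on cusps, take $\gamma=\sigma$ and note that $\theta$ kills the constant term of $g|_{-r}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
r=p(p-1),\qquad x=1/t,\qquad f=(tZ)^{-r/2},
\]
and note that $r$ is even. The pole of $t$ cancels the zero of $Z$, so $tZ$ vanishes only at $[i\infty]$. Hence $f$ and $xf$ are forms of weight $-r$ and multiplier $\chi^{r/2}$ that are holomorphic away from $[i\infty]$. Define
\begin{equation}\label{W}
W=f\cdot\bigl(\theta^{r+1}(xf)-x\,\theta^{r+1}f\bigr).
\end{equation}
We compute $W$ first over $\mathbb C$ and then modulo $p$.

By Lemma~\ref{bol}, $W$ has weight $2$ and multiplier $\chi^r=1$. It is holomorphic on $\HH$, meromorphic at $[i\infty]$, and zero at the other cusps. So $2\pi i\,W\,d\tau$ is a meromorphic differential on $X(\Gamma)$ with no pole outside $[i\infty]$. (Indeed, a pole at a point of $\Gamma\backslash\HH$, elliptic or not, would pull back to a pole on $\HH$. At the other cusps, the simple pole of $d\tau$ is cancelled by the zero of $W$.) Since $x$ identifies $X(\Gamma)\setminus\{[i\infty]\}$ with $\mathbb C$, this differential equals $P(x)\,dx$ for a polynomial $P$. That is,
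\begin{equation}\label{exact}
W=P(x)\,\theta x .
\end{equation}

The expansions of $x$, $f$ and $W$ lie in the ring of formal Laurent series $\OO((q))=\OO((t))$, which we reduce modulo $p$ through $\OO\hookrightarrow\mathbb Z_p$. By Fermat's little theorem, $n^{r+1}\equiv n\pmod p$ for all $n\in\mathbb Z$. Thus $\theta^{r+1}\equiv\theta$ on this ring, and the product rule gives
\begin{equation}\label{modp}
W\equiv f\cdot\bigl(\theta(xf)-x\,\theta f\bigr)=f^2\,\theta x\pmod p.
\end{equation}
Now $\theta x=-q^{-1}+\cdots$ is a unit of $\OO((q))$. Dividing \eqref{exact} and \eqref{modp} by it, we see that $P$ has coefficients in $\OO$ and that
\begin{equation}\label{key}
\bigl(t^{1-p}Z^{1-p}\bigr)^p=f^2\equiv P(1/t)\pmod p.
\end{equation}

Write $Z^{1-p}=\sum_{n\ge0}c_nt^n$. The left side of \eqref{key} is congruent to $\sum_{n\ge0}c_nt^{p(n-p+1)}$, while the right side contains no positive power of $t$. So $c_n\equiv0$ for all $n\ge p$, and
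\begin{equation}\label{factor}
Z=Z^{1-p}Z^p\equiv\bigl(c_0+c_1t+\cdots+c_{p-1}t^{p-1}\bigr)\sum_{m\ge0}T(m)t^{pm}\pmod p.
\end{equation}
This says that $T(j+pm)\equiv c_jT(m)$ for $0\le j<p$ and $m\ge0$. Taking $m=0$ shows that $c_j\equiv T(j)$, and \eqref{lucas} follows by induction on the number of digits.
\end{proof}

\begin{remark}
As an illustration, take the pair \eqref{apery} and $p=2$, so that $r=2$. Then
\[
x=q^{-1}+12+78q+\cdots,\qquad f=q^{-1}+7+30q+\cdots,
\]
and
\[
W=-7q^{-3}-56q^{-2}-211q^{-1}+\cdots=(7x^2-112x+1)\,\theta x.
\]
So \eqref{key} becomes $Z^{-2}\equiv7-112t+t^2\equiv(1-t)^2\pmod2$. This recovers the fact that all Ap\'ery numbers are odd.
\end{remark}

\section{Proof of Theorem~\ref{general}}

Only the order of the derivative and the effect of $p$-th powers on coefficients need to be adjusted.

\begin{proof}[Proof of Theorem~\ref{general}]
Keep $r$, $x$ and $f$ as above. The weight of $f$ is now $-kr/2$, so we replace $\theta^{r+1}$ by $\theta^{kr/2+1}$ in \eqref{W}. The derivation of \eqref{exact} is unchanged. As $k$ is even, $p-1$ divides $kr/2$, and therefore \eqref{modp} and \eqref{key} hold modulo $\mathfrak p$.

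The left side of \eqref{key} is congruent to $\sum_{n\ge0}c_n^pt^{p(n-p+1)}$ modulo $\mathfrak p$. Since $\mathfrak p$ is prime, it follows that $c_n\in\mathfrak p$ for $n\ge p$. Hence \eqref{factor} holds modulo $\mathfrak p$ with $T(m)^p$ in place of $T(m)$. We conclude as before that
\[
T(j+pm)\equiv T(j)\,T(m)^p\pmod{\mathfrak p}\qquad(0\le j<p,\ m\ge0),
\]
and induction on the number of digits completes the proof.
\end{proof}

\end{document}
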